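\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\bn}{\bar\nu}
\newcommand{\bmu}{\bar\mu}
\newcommand{\bz}{\bar\zeta}
\newcommand{\gp}{\operatorname{gp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The $23$-rd and $24$-th homotopy groups of the rotation groups by a count of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $R_n$ be the $n$-th rotation group. The $2$-primary groups $\pi_{23}(R_n:2)$ and $\pi_{24}(R_n:2)$, with generators and relations, were found by Hirato, Lee, Miyauchi, Mukai and Ohara. We give a shorter proof of their two theorems. For $n\ge9$, a comparison of orders with Bott's stable groups determines the kernels of the connecting maps all at once.

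\section{Introduction and statement of the results}

The groups $\pi_k(R_n)$ for $k\le22$ are known from work of Kervaire \cite{Ke}, Mimura and Toda \cite{MT2}, Mimura \cite{Mi2}, Kachi \cite{Ka}, Kachi and Mukai \cite{KM1,KM2}, and Hirato, Kachi and Mukai \cite{HKM}, among others. Degrees $23$ and $24$ were settled by Hirato, Lee, Miyauchi, Mukai and Ohara \cite{H}. They evaluate the connecting maps one at a time, using Toda brackets, the $J$-homomorphism into the $23$- and $24$-stems \cite{MMO}, and the tables for Stiefel manifolds \cite{HoM}. Their calculation is incorporated in the recent book \cite{Y}. We have consulted only the front matter of that book, which describes the same methods.

In this paper we reprove Theorems 1.1 and 1.2 of \cite{H}, including all the generators and relations.

All groups are localized at $2$. Put $\pi^n_k=\pi_k(S^n)$ and $R^n_k=\pi_k(R_n)$. The fibration $R_n\to R_{n+1}\to S^n$ gives the exact sequence
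\begin{equation}\label{seq}
\pi^n_{k+1}\xrightarrow{\ \Delta\ }R^n_k\xrightarrow{\ i_*\ }R^{n+1}_k\xrightarrow{\ p_*\ }\pi^n_k\xrightarrow{\ \Delta\ }R^n_{k-1}.
\end{equation}
We say that $\beta\in\pi^n_k$ \emph{lifts} if $\Delta\beta=0$. As in \cite{H}, $[\beta]$ then denotes a suitably chosen element with $p_*[\beta]=\beta$. An element $y$ and its image in $R^m_k$ have the same name; we write $y_m$ when $m$ needs emphasis. Generators of $\pi^n_k$ carry Toda's names \cite{T}, with $2\kappa_7=\bn_7\nu^2_{15}$ as in \cite{MT1}. Subscripts determined by the context are omitted. We write $\gp(y,z,\dots)$ for the subgroup generated by $y,z,\dots$, and $\Z_2\{y,z,\dots\}$ for the elementary group with that basis. The letter $x$ stands for an odd integer. We abbreviate
\[
a=[\iota_7],\quad b=[P(E\theta)+\nu_6\kappa_9],\quad s=[\sigma_9^2],\quad e=[\be_9],\quad t=[32[\iota_{12},\iota_{12}]].
\]

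The main step is Proposition \ref{count}. We list some elements which lift. If anything else in the relevant range lifted, the stable groups would be larger than Bott's theorem allows. Thus the kernels of $\Delta$ are known before its values are computed, and most relations follow because they concern a nonzero element of a group of order $2$. We need neither the tables of \cite{HoM} and \cite{MMO} nor the $J$-image of any generator.

Several ideas are borrowed. Using stable groups to find unstable ones goes back to Kervaire \cite{Ke}, and the comparison of $R_7$ and $R_9$ with $G_2$ is Mimura's \cite{Mi2}. The bracket defining $s$ is from \cite{MiM}. From \cite{H} we take the derivation of \eqref{nu2}, the brackets used for $e$, $2e$, $[\zeta_{13}]$, $[\ve_{15}]$ and $[\mu_{15}]$, and the idea of applying $\{-,8\iota,2\sigma\}$ to Kachi's relation \eqref{kachi}. These steps are proved here; no result of \cite{H} or \cite{Y} is assumed. Like \cite{H}, we quote the earlier determination of $\pi_{23}(G_2)$ in \cite{MMOh}.

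In the theorems, a summand $R^m_k$ means its isomorphic image under inclusion.

\begin{thm}\label{thm1}
The groups $R^n_{23}$ are as follows.
\begin{align*}
R^3_{23}&=\Z_2\{[\eta_2]\nu'\bmu,\ [\eta_2]\nu'\eta\mu\sigma\},\\
R^4_{23}&=R^3_{23}\oplus\Z_2\{[\iota_3]\nu'\bmu,\ [\iota_3]\nu'\eta\mu\sigma\},\\
R^5_{23}&=\Z_2\{[\nu_4\sigma'\mu],\ [\nu_4E\zeta'],\ [\nu_4\eta\be]\},\\
R^6_{23}&=R^5_{23}\oplus\Z_8\{[\zeta_5]\sigma\}\oplus\Z_2\{[\nu_5]\be\},\\
R^7_{23}&=R^5_{23}\oplus\Z_4\{b\}\oplus\Z_2\{[\zeta_5]\sigma,\ [\eta_6]\mu\sigma\},\\
R^8_{23}&=R^7_{23}\oplus\Z_2\{a\sigma'\mu,\ aE\zeta',\ a\eta\be,\ a\mu\sigma\},\\
R^9_{23}&=\Z_4\{b\}\oplus\Z_2\{[\zeta_5]\sigma,\ a\mu\sigma\},\\
R^{10}_{23}&=\Z_{32}\{s\}\oplus\Z_2\{b,\ [\bn_9\nu^2]\},\\
R^{11}_{23}&=\Z_2\{s,\ b\},\qquad R^{12}_{23}=\Z_2\{s,\ b,\ [\theta']\},\\
R^{n}_{23}&=\Z\{t\}\oplus\Z_2\{s\}\quad(n=13,14,19,20,21),\\
R^{15}_{23}&=\Z\{t\}\oplus\Z_2\{s,\ [\eta_{14}\ve],\ [\eta_{14}\sigma]\eta\},\\
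R^{16}_{23}&=R^{15}_{23}\oplus\Z_2\{[\eta_{15}]\sigma,\ [\ve_{15}]\},\\
R^{17}_{23}&=\Z\{t\}\oplus\Z_2\{s,\ [\eta_{15}]\sigma,\ [\ve_{15}]\},\\
R^{18}_{23}&=\Z\{t\}\oplus\Z_2\{s,\ [\ve_{15}]\},\\
R^{24}_{23}&=\Z\{t\}\oplus\Z\{\Delta\iota_{24}\},\qquad R^n_{23}=\Z\{t\}\quad(n=22,23,\ n\ge25).
\end{align*}
Here $[\eta_{14}\ve]\in\{[\eta^2_{14}],2\iota_{16},\nu^2_{16}\}_{11}$ and $[\ve_{15}]\in\{[\eta_{15}],2\iota_{16},\nu^2_{16}\}_1$. The following relations hold in the indicated groups.
\begin{align*}
R_7:\quad&2b=[\nu_5]\be+[\nu_4\eta\be];\\
R_9:\quad&2b=[\nu_5]\be,\quad\Delta\rho'\equiv[\zeta_5]\sigma\bmod[\nu_5]\be;\\
R_{10}:\quad&\Delta\sigma^2_{10}=2xs,\quad8\Delta\sigma^2_{10}=16s=a\mu\sigma,\quad\Delta\kappa_{10}=[\bn_9\nu^2]+b;\\
R_{11}:\quad&[\bn_9\nu^2]=b=[[\iota_{10},\nu_{10}]]\eta;\qquad R_{12}:\quad\Delta E\theta'=b;\\
R_{16}:\quad&\Delta\ve_{16}=[\eta_{14}\ve],\quad\Delta(\eta_{16}\sigma)=[\eta_{14}\sigma]\eta;\\
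R_{18}:\quad&\Delta\nu^2_{18}=[\ve_{15}];\qquad R_{21}:\quad\Delta\nu_{21}=s.
\end{align*}
\end{thm}

\begin{thm}\label{thm2}
The groups $R^n_{24}$ are as follows.
\begin{align*}
R^3_{24}&=\Z_2\{[\eta_2]\nu'\eta\bmu\},\qquad R^4_{24}=R^3_{24}\oplus\Z_2\{[\iota_3]\nu'\eta\bmu\},\\
R^5_{24}&=\Z_2\{[\nu_4^2]\kappa,\ [\nu_4\sigma'\eta]\mu\},\\
R^6_{24}&=R^5_{24}\oplus\Z_8\{[\bz_5]\}\oplus\Z_2\{[\nu_5]\mu\sigma\},\\
R^7_{24}&=R^5_{24}\oplus\Z_2\{[\bz_5],\ [\nu_5]\mu\sigma,\ b\eta,\ [\eta_6]\bmu,\ [\eta_6]\eta\mu\sigma\},\\
R^8_{24}&=R^7_{24}\oplus\Z_2\{a\sigma'\eta\mu,\ a\nu\kappa,\ a\bmu,\ a\eta\mu\sigma\},\\
R^9_{24}&=\Z_2\{[\bz_5],\ [\nu_5]\mu\sigma,\ b\eta,\ a\nu\kappa,\ a\bmu,\ a\eta\mu\sigma\},\\
R^{10}_{24}&=\Z_{16}\{\Delta E\rho'\}\oplus\Z_4\{e\}\oplus\Z_2\{s\eta,\ b\eta,\ a\bmu\},\\
R^{11}_{24}&=\Z_4\{e\}\oplus\Z_2\{s\eta,\ b\eta,\ a\bmu\},\\
R^{12}_{24}&=\Z_2\{[\theta']\eta,\ [\eta_{11}]\theta,\ e,\ s\eta,\ b\eta,\ a\bmu\},\\
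R^{13}_{24}&=\Z_2\{[\eta_{11}]\theta,\ e,\ s\eta,\ a\bmu\},\\
R^{14}_{24}&=\Z_8\{[\zeta_{13}]\}\oplus\Z_2\{e,\ s\eta,\ a\bmu\},\\
R^{15}_{24}&=\Z_2\{[\eta_{14}\mu],\ [\zeta_{13}],\ e,\ s\eta,\ a\bmu\},\\
R^{16}_{24}&=R^{15}_{24}\oplus\Z_2\{[\mu_{15}],\ [\eta_{15}]\ve,\ [\eta_{15}]\bn\},\\
R^{17}_{24}&=\Z_2\{[\mu_{15}],\ [\eta_{15}]\ve,\ [\eta_{15}]\bn,\ s\eta,\ a\bmu\},\\
R^{18}_{24}&=\Z_{16}\{\Delta\sigma_{18}\}\oplus\Z_2\{s\eta,\ a\bmu\},\qquad R^{19}_{24}=\Z_2\{s\eta,\ a\bmu\},\\
R^{22}_{24}&=\Z_4\{\Delta\nu_{22}\}\oplus\Z_2\{a\bmu\},\qquad R^{23}_{24}=\Z_2\{[\eta^2_{22}],\ a\bmu\},\\
R^{24}_{24}&=\Z_2\{[\eta_{23}],\ [\eta^2_{22}],\ a\bmu\},\qquad R^{25}_{24}=\Z_2\{[\eta_{23}],\ a\bmu\},\\
R^n_{24}&=\Z_2\{a\bmu\}\quad(n=20,21,\ n\ge26).
\end{align*}
The following relations hold in the indicated groups.
\begin{align*}
R_5:\quad&[\nu_4\sigma'\eta]\mu=[\nu_4\sigma'\mu]\eta;\qquad R_6:\quad\Delta\bz_6=2[\bz_5];\\
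R_8:\quad&\Delta(\nu_8\kappa)=[\nu_4^2]\kappa;\qquad R_9:\quad\Delta(\mu_9\sigma)=[\nu_5]\mu\sigma+a\eta\mu\sigma;\\
R_{10}:\quad&8\Delta E\rho'=[\bz_5]+a\bmu,\quad b\eta=[\bn_9\nu^2]\eta,\quad2e=a\nu\kappa;\\
R_{12}:\quad&\Delta((E\theta')\eta)=b\eta;\qquad R_{13}:\quad\Delta E\theta=[\eta_{11}]\theta;\\
R_{16}:\quad&\Delta(\eta_{16}\ve)=[\zeta_{13}],\quad\Delta\nu^3_{16}\equiv e\bmod a\bmu,\quad\Delta\mu_{16}=[\eta_{14}\mu];\\
R_{17}:\quad&\Delta\ve_{17}=[\eta_{15}]\ve,\quad\Delta\bn_{17}=[\eta_{15}]\bn;\\
R_{18}:\quad&8\Delta\sigma_{18}=[\mu_{15}];\qquad R_{19}:\quad\Delta\nu^2_{19}=s\eta;\\
R_{24}:\quad&\Delta\eta_{24}=[\eta^2_{22}];\qquad R_{25}:\quad\Delta\iota_{25}=[\eta_{23}].
\end{align*}
\end{thm}

The relations for $2b$ in $R_7$, for $\Delta\kappa_{10}$ and for $\Delta\mu_{16}$ are congruences in \cite{H}. With our lifts they are equalities.

\section{Review of fundamental facts}

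This section collects the results we quote. Item numbers in the older literature mostly follow the citations in \cite{H}.

Composition in $R_n$ is additive in both variables. If $\beta$ lifts, so does $\beta\gamma$. Also $\Delta(\beta\circ E\gamma)=\Delta\beta\circ\gamma$, for $\beta$ defined on any suspension. For even $n$ we have
\begin{equation}\label{even}
p_*\Delta E\beta=2\iota_{n-1}\circ\beta,\qquad E^\infty p_*\Delta\gamma=\pm2E^\infty\gamma\qquad(\beta\in\pi^{n-1}_k,\ \gamma\in\pi^n_{k+1}).
\end{equation}
The second formula follows from the standard map of \eqref{seq} to the EHP sequence \cite[(11.4)]{T} and $H[\iota_n,\iota_n]=\pm2\iota_{2n-1}$. On an odd sphere, $2\iota\circ\beta=2\beta$ if $H\beta$ is twice a suspension. This applies to $\zeta_5\sigma$ and to all of $\pi^9_{23}$ and $\pi^9_{24}$. We use the usual rules for Toda brackets \cite[Chapter I]{T}, and write $\langle\ ,\ ,\ \rangle$ for stable brackets.

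We use Toda's tables \cite{T}, and \cite{MT1,Mi1} for $S^3$. In particular:
\begin{align*}
\pi^3_{23}&=\Z_2\{\nu'\bmu,\nu'\eta\mu\sigma\},&\pi^3_{24}&=\Z_2\{\nu'\eta\bmu\},\\
\pi^5_{23}&=\Z_8\{\zeta_5\sigma\}\oplus\Z_2\{\nu_5\be,\eta_5\bmu\},&\pi^5_{24}&=\Z_8\{\bz_5\}\oplus\Z_2\{\nu_5\mu\sigma\},\\
\pi^6_{24}&=\Z_8\{\zeta_6\sigma\}\oplus\Z_2\{P(E\theta)\eta,\eta_6\bmu\},&\pi^6_{25}&=\Z_8\{\bz_6\}\oplus\Z_{32}\{\bar\sigma_6\},\\
\pi^7_{20}&=\Z_2\{\nu_7\sigma\nu\},\quad\pi^7_{19}=\pi^9_{21}=0,&\pi^7_{22}&=\Z_8\{\rho''\}\oplus\Z_2\{\sigma'\bn,\sigma'\ve,\be_7\},\\
\pi^7_{23}&=\Z_2\{\sigma'\mu,E\zeta',\eta_7\be,\mu_7\sigma\},&\pi^7_{24}&=\Z_2\{\sigma'\eta\mu,\nu_7\kappa,\bmu_7,\eta_7\mu\sigma\},\\
\pi^9_{23}&=\Z_{16}\{\sigma_9^2\}\oplus\Z_4\{\kappa_9\},&\pi^9_{24}&=\Z_{16}\{\rho'\}\oplus\Z_2\{\sigma_9\bn,\sigma_9\ve,\be_9\},\\
\pi^9_{25}&=\Z_2\{\sigma_9\nu^3,\sigma_9\eta\ve,\sigma_9\mu,\mu_9\sigma\},&\pi^{10}_{24}&=\Z_{16}\{\sigma^2_{10}\}\oplus\Z_2\{\kappa_{10}\},\\
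\pi^{10}_{25}&=\Z_{16}\{E\rho'\}\oplus\Z_2\{\sigma_{10}\bn,\be_{10}\},&\pi^{11}_{23}&=\Z_2\{\theta'\},\\
\pi^{11}_{24}&=\Z_2\{\theta'\eta,\eta_{11}\theta\},&\pi^{11}_{25}&=\Z_{16}\{\sigma^2_{11}\}\oplus\Z_2\{\kappa_{11}\},\\
\pi^{12}_{24}&=\Z_2\{\theta,E\theta'\},&\pi^{12}_{25}&=\Z_2\{\theta\eta,(E\theta')\eta\},\\
\pi^{13}_{24}&=\Z_8\{\zeta_{13}\},&\pi^{13}_{25}&=\Z_2\{E\theta\}.
\end{align*}
For $n\ge14$ and $k\le25$ the groups $\pi^n_k$ are stable. The following relations from \cite{T} and \cite{Og} are used without further reference:
\begin{gather*}
\eta_7\sigma_8=\sigma'\eta+\bn_7+\ve_7,\quad\eta_{10}\sigma=\sigma_{10}\eta=\bn_{10}+\ve_{10},\quad\eta_6\bn=\bn_6\eta=\nu_6^3,\\
\sigma'\nu=x\nu_7\sigma,\quad4\zeta_5=\eta_5^2\mu,\quad\eta_9^2\ve=0,\\
\ve_5\nu=\nu_7\bn=\nu_7\ve=\nu_7\mu=0,\quad\nu_{11}\sigma=\sigma_{12}\nu=0,\quad\ve_3\sigma=\bn_6\sigma=0,\\
\bn_6^2=\bn_6\ve=\bn_6\mu=0,\quad\ve_5\mu=\mu_5\ve=\eta_5\mu\sigma,\\
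\ve_7^2=\ve_7\bn=\sigma'\nu^3=\nu_7\sigma\nu^2=\eta_7\be,\quad\sigma'\eta\ve=E\zeta',\\
\be_{10}=\eta_{10}\kappa=\kappa_{10}\eta,\quad\sigma_{10}\bn=[\iota_{10},\nu_{10}]\nu,\quad E\theta'=[\iota_{12},\iota_{12}]\eta.
\end{gather*}
From \cite{T} we also take
\begin{gather*}
\ve_{16}\in\{\eta_{16},2\iota,\nu^2\}_{12},\quad\mu\in\langle\eta,2\iota,8\sigma\rangle,\quad\bn\in\langle\nu,\eta,\nu\rangle,\quad\zeta\in\langle2\iota,\eta^2,\ve\rangle,\\
\bz_5\in\{\zeta_5,8\iota,2\sigma\},\quad\bmu\in\langle\mu,8\iota,2\sigma\rangle,\quad16\rho\in\langle8\sigma,8\iota,2\sigma\rangle .
\end{gather*}
By \cite[Theorem 2(2)]{MaO} and \cite[III, Proposition 6.1(2)]{Od}, respectively,
\begin{equation}\label{br}
\langle2\nu,\nu,\bn\rangle=\be,\qquad\langle\ve,\bn,2\iota\rangle=\nu\kappa+\gp(\eta\mu\sigma).
\end{equation}

On the rotation groups and $G_2$ we need the following.

\medskip\noindent(F1) \cite{Ka}, \cite[Lemmas 1.1, 1.2]{KM1}, \cite[p.~96]{KM2}, \cite[(4.1)]{HKM}. We have $R^7_7=\Z\{[\eta_6]\}$ and $R^6_8=\Z_8\{[\nu_5]\}$, and $[\zeta_5]$ has order $8$. Further,
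\begin{gather*}
[\nu_4^2]_7=x[\eta_6]\nu,\quad[\nu_4\sigma'\eta]_7=[\eta_6]\sigma'\eta,\quad\Delta\iota_8=2a-[\eta_6],\\
\Delta\iota_9=[\nu_5]+a\eta,\quad\Delta\sigma_9=a(\bn+\ve),\quad\Delta\eta_{10}=2a\nu,\quad\Delta\iota_{11}=a\nu.
\end{gather*}

\noindent(F2) \cite[p.~22, Proposition 4.1, (4.7)]{Ka}. We have $R^{10}_{16}=\Z_{16}\{\Delta\sigma_{10}\}\oplus\Z_2\{a\mu,a\nu^3\}$ and $R^{11}_{16}=\Z_2\{a\mu,a\nu^3\}$. In $R_{10}$, $\Delta\nu^2_{10}\equiv a\bn\bmod[\nu_5]\sigma_8$ and
\begin{equation}\label{kachi}
8\Delta\sigma_{10}\equiv[\zeta_5]+a\mu\bmod a\nu^3.
\end{equation}

\noindent(F3) \cite{HKM}. The kernels of $\Delta$ on $\pi^5_{23}$, $\pi^6_{23}$ and $\pi^{12}_{23}$ are respectively
\[
\gp(\zeta_5\sigma,\nu_5\be),\qquad\Z_2\{P(E\theta)+\nu_6\kappa,\ \eta_6\mu\sigma\},\qquad\Z\{32[\iota_{12},\iota_{12}]\}.
\]
The group $R^{11}_{22}$ is generated by $[[\iota_{10},\nu_{10}]]$ and $[8\sigma_8]\sigma$. Also $p_*\Delta\theta=\theta'$, and we put $[\theta']=\Delta\theta$.

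\medskip\noindent(F4) \cite{Ke}, \cite[\S\S3, 4]{GM}, \cite[(1.8)]{HKM}. For $m\ge3$ there are lifts $[\eta_{4m-1}]$ and $[\eta^2_{4m-2}]$ of order $2$ with $\Delta\iota_{4m+1}=[\eta_{4m-1}]$ and $\Delta\eta_{4m}=[\eta^2_{4m-2}]$. The element $\nu_{15}$ lifts. Moreover $R^{18}_{19}\cong\Z$, $R^{16}_{20}=0$ and $R^{17}_{21}\cong\Z_2$.

\medskip\noindent(F5) \cite{Bo}, \cite{BM}. We have $R^{25}_{23}\cong\Z$, $R^{26}_{24}\cong\Z_2$ and $R^{19}_{17}=R^{19}_{16}\circ\eta$. The map $R^{13}_{23}\to R^{25}_{23}$ is onto.

\medskip\noindent(F6) \cite[Theorem 6.1]{Mi2}, \cite[Theorem 1.3]{MMOh}. We have $\pi_6(G_2)=\pi_{21}(G_2)=0$. There is a lift of $P(E\theta)+\nu_6\kappa$ to $\pi_{23}(G_2)$ whose double is the image of a lift of $\nu_5\be$ to $\pi_{23}(SU(3))$. We take $b$ to be its image in $R^7_{23}$.

\medskip
Put $\alpha=\ve_7+\sigma'\eta=\bn_7+\eta_7\sigma_8$. Then $\alpha\nu=0$ and $\alpha\bn=0$. Since $\Delta\nu^2_{10}\circ\eta=0$ and $a_{10}\bn\eta\ne0$, we have $\Delta\nu^2_{10}\ne a\bn$. As $[\nu_5]_{10}=a\eta$, (F2) gives
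\begin{equation}\label{nu2}
\Delta\nu^2_{10}=a\alpha.
\end{equation}

\section{Determination of $R^n_{23}$ and $R^n_{24}$ $(n\le9)$}

The cases $n=3,4$ follow from $Spin(3)=S^3$ and $R_4=R_3\times S^3$.

The groups $Spin(5)=Sp(2)$, $Spin(6)=SU(4)$ and $Spin(7)$ act compatibly and transitively on $S^7$, with stabilizers $S^3$, $SU(3)$ and $G_2$. Let $q$ denote the orbit maps. Since $q$ extends over $Spin(7)$, we have $q_*\Delta=0$ on $\pi^5_*$ and $\pi^6_*$. On $Spin(5)$ we have $p=\nu_4\circ q$, so $q_*[\nu_4\beta]=\beta$. Because $\pi_7(SU(3))=\pi_6(G_2)=0$, (F1) gives $q_*[\nu_5]=\eta_7$ and $q_*[\eta_6]=x\iota_7$. In particular,
\begin{equation}\label{split}
R^7_k=\pi_k(G_2)\oplus[\eta_6]\circ\pi^7_k.
\end{equation}

\begin{prop}\label{low}
The groups $R^n_{23}$ and $R^n_{24}$ for $5\le n\le8$, and the relations in them, are as stated.
\end{prop}

\begin{proof}
Let $k=23$ or $24$. The boundary of $S^3\to Sp(2)\to S^7$ sends $E\beta$ to $x\nu'\beta$, so it maps onto $\pi^3_k$. Hence $q_*$ is injective on $R^5_k$. For $k=23$ its image is $\gp(\sigma'\mu,E\zeta',\eta_7\be)$ \cite[Theorem 5.1]{MT2}. For $k=24$ the image has order $16/4$ and contains $\nu_7\kappa$ and $\sigma'\eta\mu$. This gives $R^5_k$, and injectivity gives
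\begin{equation}\label{r5}
[\nu_4\sigma'\eta]\mu=[\nu_4\sigma'\mu]\eta,\quad[\nu_4\sigma'\eta]\ve=[\nu_4E\zeta'],\quad[\nu_4\sigma'\eta]\bn=[\nu_4\eta\be].
\end{equation}

It also shows that $\Delta\pi^5_{k+1}=0$ and that
\[
(p_*,q_*):R^6_k\longrightarrow\pi^5_k\oplus\pi^7_k
\]
is injective. Since $2\pi^7_k=0$, every lift of a nonzero element of $\pi^5_k$ has the same order as that element. With (F3), this gives $R^6_k$.

Comparing the two coordinates, we get $\Delta(\zeta_6\sigma)=2[\zeta_5]\sigma$. The other generators of $\pi^6_{24}$ have lifts $b\eta$ and $[\eta_6]\bmu$, and $4\zeta_6\sigma$ has the lift $[\eta_6]\eta\mu\sigma$.

Let $y\in\Delta\pi^6_{25}$. By \eqref{even}, $E^\infty p_*y$ is a multiple of $2\bz$. So $y-2m[\bz_5]$ lies in $R^5_{24}\oplus\Z_2\{[\nu_5]\mu\sigma\}$ for some $m$. The map $q_*$ is injective on this subgroup, and it kills $y$ and $2[\bz_5]$. Thus $y=2m[\bz_5]$. For $y=\Delta\bz_6$, \eqref{even} gives $m=1$. This determines $R^7_{24}$.

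By (F6), $2b$ is the image of the element of $R^6_{23}$ with coordinates $(\nu_5\be,0)$. That element is $[\nu_5]\be+[\nu_4\eta\be]$. With (F3), this determines $R^7_{23}$.

Finally $R^8_k=R^7_k\oplus a\circ\pi^7_k$, and $\Delta(\nu_8\kappa)=[\eta_6]\nu\kappa=[\nu_4^2]\kappa$ by (F1).
\end{proof}

\begin{prop}\label{nine}
The groups $R^9_{23}$ and $R^9_{24}$ are as stated, and $2b=[\nu_5]\be$ in $R_9$. The image of $R^8_{14}$ in $R^9_{14}$ comes from $\pi_{14}(G_2)$.
\end{prop}

\begin{proof}
For $k\le24$ we have $\pi^8_{k+1}=E\pi^7_k\oplus\sigma_8\circ E\pi^{14}_k$. By \eqref{split} and the formula for $\Delta\iota_8$, the map $\Delta$ is injective on $E\pi^7_k$, with cokernel $\pi_k(G_2)\oplus a\circ\pi^7_k$. In this cokernel $[\eta_6]=2a$. By \eqref{even}, $p_*\Delta\sigma_8=\pm\sigma'$. So the class of $\Delta\sigma_8$ is $\gamma+xa\sigma'$ for some $\gamma\in\pi_{14}(G_2)$. Since $\sigma'$ generates $\pi^7_{14}$, the last assertion follows.

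Composition with $\sigma'$ is injective on $\pi^{14}_k$ for $k=22,23,24$. Hence $\Delta$ is injective on $\pi^8_{k+1}$ for these $k$, and
\[
R^9_{23}=\pi_{23}(G_2)\oplus\Z_2\{a\mu\sigma\},\qquad R^9_{24}=\pi_{24}(G_2)\oplus\Z_2\{a\nu\kappa,a\bmu,a\eta\mu\sigma\}.
\]
As $2\pi^7_k=0$ for $k=23,24$, the first summand is $R^7_k/[\eta_6]\pi^7_k$. By (F1),
\[
[\eta_6]\pi^7_{24}=R^5_{24}\oplus\Z_2\{[\eta_6]\bmu,[\eta_6]\eta\mu\sigma\},
\]
which gives $R^9_{24}$.

By (F1) and \eqref{r5}, $[\eta_6]\pi^7_{23}$ contains the generators $[\nu_4E\zeta']$, $[\nu_4\eta\be]$ and $[\eta_6]\mu\sigma$. Among the six generators of $R^7_{23}$, the map $Hq_*$ is nonzero only on $[\nu_4\sigma'\mu]$; here we use $q_*b=0$ and $\pi^{13}_{16}\circ\sigma=0$. It is also nonzero on $[\eta_6]\sigma'\mu$, which therefore involves $[\nu_4\sigma'\mu]$. So the quotient, which has order $8$, is generated by $b$ and $[\zeta_5]\sigma$. The assertions follow.
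\end{proof}

\section{Determination of the kernels of $\Delta$ $(n\ge9)$}

We first construct the lifts which are not simply compositions.

Since $\Delta\sigma_9=a(\bn+\ve)$, the map $a_{10}$ has an extension over $S^7\cup_{\bn+\ve}e^{16}$ which $p$ carries to $\pm\sigma_9$ on the top cell. Composing it with a coextension of $\sigma_{15}$, we obtain
\begin{equation}\label{defs}
s\in\{a_{10},\bn_7+\ve_7,\sigma_{15}\},\qquad p_*s=\sigma_9^2.
\end{equation}
The sign can be corrected by $\Delta\sigma_{10}\circ\sigma$, which lies in the indeterminacy. By \eqref{even} we may put $[\bn_9\nu^2]=\Delta\kappa_{10}+b$.

Next choose a map $d$ representing $\Delta\nu_{10}$, and define
\[
f:S^7\times S^{12}\to R_{10},\quad f(u,v)=d(v)\,a(u);\qquad g=(\alpha,\nu_{12}):S^{15}\to S^7\times S^{12}.
\]
Then $fg=0$ by \eqref{nu2}, and $g\bn=0$. Choose $e\in\{f,g,\bn_{15}\}$.

\begin{lem}\label{e}
We have $p_*e=\be_9$, $\Delta(\sigma_9\bn)=\Delta(\sigma_9\ve)=a_9\eta\be=2b$, and
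\[
e_{11}\in\{a_{11},\alpha,\bn_{15}\},\qquad2e\in a_{10}\circ\{\alpha,\bn_{15},2\iota_{23}\}.
\]
\end{lem}

\begin{proof}
Since $a$ takes values in $R_9$, the map $pf$ is $2\nu_9$ composed with the second projection. So $p_*e\in\{2\nu_9,\nu_{12},\bn_{15}\}$. This bracket is already defined on $S^5$, and $E^\infty$ is injective on $\pi^5_{20}$. By \eqref{br} it contains $\be_9$. Its indeterminacy is $\gp(\sigma_9\bn)$, because $2\iota_9\circ\nu_9\pi^{12}_{24}=0$.

By (F1), $\Delta(\sigma_9\bn)=\Delta(\sigma_9\ve)=a\eta\be$ and $\Delta\be_9=[\nu_5]\be+a\eta\be$. Thus $\Delta(\be_9+\sigma_9\bn)=[\nu_5]\be=2b\ne0$. It follows that $p_*e=\be_9$ and $a\eta\be=2b$.

In $R_{11}$ the map $d$ is null, which gives the formula for $e_{11}$. Finally $-2e\in f\circ\{g,\bn,2\iota\}$. The second coordinate of this bracket lies in $\{\nu_{12},\bn_{15},2\iota_{23}\}$. The latter is defined on $S^9$ and $\pi^9_{21}=0$, so it contains $0$. Its indeterminacy lies in $E^3\pi^9_{21}+2\pi^{12}_{24}=0$. This gives the formula for $2e$.
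\end{proof}

\begin{lem}\label{lifts}
\begin{enumerate}
\item There is a lift with $[\zeta_{13}]_{15}=[\eta^2_{14}]\ve$. Consequently $[\zeta_{13}]_{16}=\Delta(\eta_{16}\ve)$.
\item There are lifts whose images in $R_{16}$ satisfy
\[
[\eta_{14}\ve]=\Delta\ve_{16},\qquad[\eta_{14}\mu]=\Delta\mu_{16},\qquad[\eta_{14}\sigma]\eta=\Delta(\eta_{16}\sigma).
\]
\item There are lifts $[\ve_{15}]\in\{[\eta_{15}],2\iota,\nu^2\}_1$ and $[\mu_{15}]\in\{[\eta_{15}],2\iota,8\sigma\}_1$. They have order $2$, and $[\ve_{15}]_{18}\in\gp(\Delta\nu^2_{18})$ and $[\mu_{15}]_{18}\in\gp(8\Delta\sigma_{18})$.
\item $[\eta_{14}\ve]\in\{[\eta^2_{14}],2\iota,\nu^2\}_{11}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\eta^2\ve=0$, we can write $[\eta^2_{14}]\ve=i_*y$. In this range $R_{15}/R_{13}$ is $S^{13}\cup_2e^{14}$, and $[\eta^2_{14}]$ maps to a coextension of $\eta^2$. Hence $p_*y\in\langle2\iota,\eta^2,\ve\rangle=\zeta+\gp(2\zeta)$. Since $2i_*y=0$, a suitable odd multiple of $y$ is the required lift.

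(2) The bundle $R_{16}/R_{14}\to S^{15}$ has a section, so $\pi_k(R_{16}/R_{14})=\pi^{14}_k\oplus\pi^{15}_k$. By \eqref{even} and $\Delta\eta_{16}=[\eta^2_{14}]$, the image of $\Delta\iota_{16}$ there is $(\eta_{14},2\iota_{15})$. So $\Delta\ve_{16}$ and $\Delta\mu_{16}$ map to $(\eta\ve,0)$ and $(\eta\mu,0)$, which gives the first two lifts.

Since $S^{15}$ has eight independent vector fields, $\Delta\iota_{15}$ comes from $R_7$. By Proposition \ref{nine} it comes from $G_2$. So $\sigma_{15}$ lifts, because $\pi_{21}(G_2)=0$. The element $\Delta\sigma_{16}-2[\sigma_{15}]$ maps to $(\eta\sigma,0)$, and is therefore the image of a lift $[\eta_{14}\sigma]$. Now compose with $\eta$.

(3) Let $\beta=\nu^2_{16}$ or $8\sigma_{16}$. The indeterminacy of $\{\eta_{15},2\iota,\beta\}_1$ consists of multiples of $\eta_{15}$, and these lift to the indeterminacy of $\{[\eta_{15}],2\iota,\beta\}_1$. So the latter contains the required lift. Its double lies in $[\eta_{15}]\circ\{2\iota,\beta,2\iota\}$. This is zero, since $\{2\iota,\beta,2\iota\}$ contains $\beta\eta=0$ \cite[Corollary 3.7]{T} and has indeterminacy divisible by $2$.

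As $[\eta_{15}]_{18}=0$, the image of the lift in $R_{18}$ lies in $R^{18}_{17}\circ E\beta$. By (F5), $R^{18}_{17}$ is generated by $\Delta\iota_{18}$ and an element $y\eta$. Since $\eta E\beta=0$, the assertion follows.

(4) By (3) and (F4), all of $\pi^{15}_{24}$ lifts, so $R^{15}_{23}$ injects into $R^{16}_{23}$. Applying $\Delta$ to the bracket for $\ve_{16}$ gives $\Delta\ve_{16}\in\{[\eta^2_{14}]_{16},2\iota,\nu^2\}_{11}$. The indeterminacy is $[\eta^2_{14}]\circ8\pi^{16}_{23}+R^{16}_{17}\circ\nu^2$, which vanishes because $R^{16}_{20}=0$. Now use (2).
\end{proof}

Define subgroups $A_n\subset\pi^n_{23}$, $B_n\subset\pi^n_{24}$ and $C_n\subset\pi^n_{25}$ by the generators in the following table. ``Index'' means the index in the whole homotopy group.
\[
\begin{array}{c|cc|ccc|cc}
n&A_n&\text{order}&B_n&\text{order}&\text{index}&C_n&\text{index}\\\hline
9&\sigma^2,2\kappa&32&2\rho',\sigma^2\eta,\be&32&4&\sigma\nu^3,\sigma\eta\ve&4\\
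10&0&1&0&1&32&\sigma\bn,\be&16\\
11&\theta'&2&\text{all}&4&1&\sigma^2&2\\
12&0&1&0&1&4&0&4\\
13&0&1&\text{all}&8&1&0&2\\
14&\eta\ve,\eta^2\sigma&4&\text{all}&2&1&4\zeta&4\\
15&\text{all}&4&\text{all}&8&1&\text{all}&1\\
16&0&1&0&1&4&0&8\\
17&0&1&2\sigma&8&2&0&4\\
18&0&1&0&1&2&0&16\\
19&0&1&0&1&1&0&2\\
20&0&1&0&1&1&0&1\\
21&0&1&2\nu&4&2&0&1\\
22&0&1&\text{all}&2&1&4\nu&4\\
23&0&1&\text{all}&2&1&\text{all}&1\\
24&-&-&0&1&-&0&2\\
25&-&-&0&1&-&2\iota&2\\\hline
\text{product}&&2^{10}&&2^{21}&2^{14}&&2^{26}
\end{array}
\]
Let $T_n$ be the torsion subgroup of $R^n_{23}$.

\begin{prop}\label{count}
For $9\le n\le23$ we have $p_*T_{n+1}=A_n$. For $9\le n\le25$ the kernels of $\Delta$ on $\pi^n_{24}$ and $\pi^n_{25}$ are $B_n$ and $C_n$.
\end{prop}

\begin{proof}
We first check that the listed elements lift. For $A_n$, use $s$, $\Delta\kappa_{10}$, $\Delta\theta$, $[\eta_{15}]\sigma$ and Lemma \ref{lifts}; all these lifts have finite order. For $B_9$, use $\Delta E\rho'$, $s\eta$ and $e$. For $B_{17}$ and $B_{21}$, use $\Delta\sigma_{18}$ and $\Delta\nu_{22}$. The other nonzero $B_n$ lift by $[\theta']\eta$, (F4) and Lemma \ref{lifts}.

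By Lemma \ref{e}, both generators of $C_9$ have boundary $2b\eta=0$. For $C_{10}$, the element $\sigma_{10}\bn=[\iota_{10},\nu_{10}]\nu$ lifts by (F3), and $\Delta\be_{10}=2a\nu\kappa=0$. For $C_{11}$, we have $\Delta\sigma^2_{11}=a\nu\sigma^2=xa\sigma'\nu\sigma=0$. The other $C_n$ lift by (F4), as $4\zeta=\eta^2\mu$ and $4\nu=\eta^3$.

Now we count. For $9\le n\le23$ the group $\pi^n_{24}$ is finite, so \eqref{seq} gives
\[
|T_{n+1}|\cdot|\Delta\pi^n_{24}|=|T_n|\cdot|p_*T_{n+1}|.
\]
Since $\Delta\iota_{24}$ has infinite order, $T_{24}$ injects into $R^{25}_{23}\cong\Z$ and is zero. By Proposition \ref{nine}, $|T_9|=2^4$. Multiplying the equations, we obtain
\[
2^4\cdot2^{10}\le|T_9|\prod_{n=9}^{23}|p_*T_{n+1}|=\prod_{n=9}^{23}|\Delta\pi^n_{24}|\le2^{14}.
\]
So equality holds in every factor. This proves the assertions on $A_n$ and $B_n$; those on $B_{24}$ and $B_{25}$ are clear.

In degree $24$ all the groups $R^n_{24}$ are finite, and
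\[
|R^{n+1}_{24}|\cdot|\Delta\pi^n_{25}|=|R^n_{24}|\cdot|B_n|.
\]
Since $|R^9_{24}|=2^6$ and $|R^{26}_{24}|=2$, the product of the $|\Delta\pi^n_{25}|$ for $9\le n\le25$ is $2^6\cdot2^{21}/2=2^{26}$. This equals the product of the indices of the $C_n$, so each $C_n$ is the whole kernel.
\end{proof}

\section{Determination of $R^n_{23}$ $(n\ge10)$}

\begin{prop}\label{ten23}
The groups $R^{10}_{23}$ and $R^{11}_{23}$, the relations in $R^{10}_{23}$, and the formula for $\Delta\rho'$ are as stated.
\end{prop}

\begin{proof}
Let $W=\Z_2\{2b,[\zeta_5]\sigma,a\mu\sigma\}$ be the subgroup of $R^9_{23}$ annihilated by $2$. It contains $a\circ\pi^7_{23}$. By Proposition \ref{count} and Lemma \ref{e}, $\Delta\pi^9_{24}=\Z_2\{\Delta\rho',2b\}$. Hence $i_*W$ has order $2$, and $i_*R^9_{23}=\Z_2\{b\}\oplus i_*W$. Since $B_{10}=0$, the element $\Delta\sigma^2_{10}$ has order $16$. Composing \eqref{kachi} with $\sigma$, we find that
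\begin{equation}\label{W}
8\Delta\sigma^2_{10}=[\zeta_5]\sigma+a\mu\sigma\quad\text{is the nonzero element of }i_*W.
\end{equation}

By \eqref{defs}, $2s$ lies in $\{a,\bn+\ve,2\sigma\}$, which contains $\{a,\bn+\ve,2\iota\}\circ\sigma$. So, by (F2) and \eqref{W},
\[
2s\in a\circ\pi^7_{23}+R^{10}_{16}\circ\sigma=\gp(\Delta\sigma^2_{10}).
\]
Projecting to $S^9$ shows that $\Delta\sigma^2_{10}=2xs$. Thus $16s=8\Delta\sigma^2_{10}\ne0$.

On the other hand, $16s\in a\circ\{\bn_7+\ve_7,\sigma,16\iota\}$. This bracket is defined on $S^6$, and its indeterminacy consists of suspensions. So it lies in $E\pi^6_{22}=\gp(E\zeta',\eta_7\be,\mu_7\sigma)$. In $R_{10}$ we have $a\eta\be=0$ by Lemma \ref{e}. By \eqref{nu2},
\[
aE\zeta'=a\alpha\ve+a\ve^2=\Delta(\nu^2_{10}\ve)+a\eta\be=0.
\]
Therefore $16s=a\mu\sigma$. Now \eqref{W} gives $[\zeta_5]_{10}\sigma=0$, that is, $\Delta\rho'\equiv[\zeta_5]\sigma\bmod2b$.

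The elements $s$, $b$ and $[\bn_9\nu^2]=\Delta\kappa_{10}+b$ have orders $32$, $2$ and $2$. They generate $R^{10}_{23}$, which has order $4\cdot32$. This gives $R^{10}_{23}$. Since $A_{10}=0$, we obtain $R^{11}_{23}$ by dividing out $2s$ and $[\bn_9\nu^2]+b$.
\end{proof}

\begin{lem}\label{eta}
We have $\Delta E\theta'=b_{12}$ and $[[\iota_{10},\nu_{10}]]\eta=b_{11}$.
\end{lem}

\begin{proof}
The manifold $R_{11}/R_9$ is stably parallelizable, so it retracts stably onto $M=S^9\cup_2e^{10}$. We obtain homomorphisms $\phi:R^{11}_k\to\pi^S_k(M)$ which commute with composition. Clearly $\phi(b)=0$. The element $\phi(s)$ is $\sigma^2$ on the bottom cell, and is nonzero because $\sigma^2$ is not stably divisible by $2$. The $12$- and $13$-stems vanish at $2$, so $\pi^S_{22}(M)=0$. Hence $R^{11}_{22}\circ\eta\subset\ker\phi=\gp(b)$.

The group $\pi^{11}_{22}$ injects into the stable stem. So \eqref{even} shows that $\Delta[\iota_{12},\iota_{12}]$ comes from $R_{11}$. Therefore $\Delta E\theta'=\Delta[\iota_{12},\iota_{12}]\circ\eta$ lies in $i_*(R^{11}_{22}\circ\eta)$. It is nonzero since $B_{12}=0$. Thus $\Delta E\theta'=b$ and $R^{11}_{22}\circ\eta=\gp(b)$.

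Finally, $[8\sigma_8]_{11}\sigma\eta=[8\sigma_8]_{11}\eta\sigma$ lies in $R^{11}_{16}\circ\sigma$, which is zero by (F2) and \eqref{W}. The second relation now follows from (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It remains to treat $n\ge12$. Proposition \ref{count} gives exact sequences
\[
0\to\pi^n_{24}/B_n\xrightarrow{\ \Delta\ }T_n\to T_{n+1}\to A_n\to0\qquad(n\le23).
\]
The group $T_{12}=R^{12}_{23}$ arises from $T_{11}$ by adjoining $[\theta']$, which has order $2$. Dividing by $\Delta\theta$ and $\Delta E\theta'$ leaves $T_{13}\cong T_{14}=\Z_2\{s\}$.

We next adjoin $[\eta_{14}\ve]$ and $[\eta_{14}\sigma]\eta$ to get $T_{15}$, and then $[\eta_{15}]\sigma$ and $[\ve_{15}]$ to get $T_{16}$. All four have order $2$, by Lemma \ref{lifts} and the injectivity of $T_{15}\to T_{16}$. The first two generate $\Delta\pi^{16}_{24}$, which gives $T_{17}$. The relation $\Delta\sigma_{17}=[\eta_{15}]\sigma$ gives $T_{18}$.

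In particular $[\ve_{15}]_{18}\ne0$, so it equals $\Delta\nu^2_{18}$ by Lemma \ref{lifts}(3). Thus $T_n=\Z_2\{s\}$ for $n=19,20,21$. Since $\Delta\nu_{21}\ne0$, it equals $s$, and $T_{22}=T_{23}=0$.

By (F3), $R^{13}_{23}=\Z\{t\}\oplus T_{13}$. By (F5), $t$ generates the stable group. For $13\le n\le23$ the group $R^n_{23}$ has rank one, and so equals $\Z\{t\}\oplus T_n$. For $n=24$ there is the further summand $\Z\{\Delta\iota_{24}\}$. This completes the proof.
\end{proof}

\section{Determination of $R^n_{24}$ $(n\ge10)$}

\begin{prop}\label{ten24}
The group $R^{10}_{24}$ and the relations in it are as stated.
\end{prop}

\begin{proof}
By (F1), $\Delta(\sigma_9\mu)=a\eta\mu\sigma$ and $\Delta(\mu_9\sigma)=[\nu_5]\mu\sigma+a\eta\mu\sigma$. Hence
\[
i_*R^9_{24}=\Z_2\{[\bz_5],\ b\eta,\ a\nu\kappa,\ a\bmu\}.
\]
By \eqref{nu2}, $a_{10}\sigma'\eta\mu=\Delta(\nu^2_{10}\mu)+a\ve\mu=0$. The kernel of $E^\infty$ on $\pi^7_{24}$ is generated by $\sigma'\eta\mu$. Therefore
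\begin{equation}\label{stab}
a_{10}\circ\beta\ \text{ depends only on }\ E^\infty\beta\bmod\eta\mu\sigma\qquad(\beta\in\pi^7_{24}).
\end{equation}
Lemma \ref{e} and \eqref{br} now give $2e=a\nu\kappa$. Also $([\bn_9\nu^2]+b)\eta=\Delta(\kappa_{10}\eta)=\Delta\be_{10}=0$.

For $y\in R^{10}_{17}$ we have $p_*(y\sigma)\in\pi^9_{17}\circ\sigma=\gp(\sigma_9^2\eta)$. So $y\sigma\in\gp(s\eta)+i_*R^9_{24}$, and $2y\sigma=0$. Fix a coextension $c:S^{24}\to S^{16}\cup_8e^{17}$ of $2\sigma$. For $z\in R^{10}_{16}$ with $8z=0$, put $\Pi(z)=\bar z\circ c$, where $\bar z$ extends $z$. Two extensions give values which differ by some $2y\sigma$. Thus $\Pi$ is well defined, and it is additive because $R_{10}$ is a group.

We apply $\Pi$ to \eqref{kachi}, using the brackets of Section 2.
\begin{itemize}
\item $\Pi([\zeta_5])=[\bz_5]$. Indeed, extending inside $R_6$ gives an element of $R^6_{24}$ which involves an odd multiple of $[\bz_5]$, and the other generators of $R^6_{24}$ vanish in $R_{10}$.
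\item $\Pi(a\mu)=a\bmu$, by \eqref{stab} and $\langle\mu,8\iota,2\sigma\rangle=\bmu+\gp(\eta\mu\sigma)$.
\item $\Pi(a\nu^3)\in a\nu^2\circ\pi^{13}_{24}$. This is zero by \eqref{stab}, since $\nu\zeta=0$ stably.
\item $\Pi(8\Delta\sigma_{10})=\Delta\beta$ for some $\beta\in\pm\{8\sigma_{10},8\iota,2\sigma\}$. As $E^\infty\beta=16\rho$, we have $\beta\equiv8E\rho'\bmod C_{10}$.
\end{itemize}
Hence $8\Delta E\rho'=[\bz_5]+a\bmu$.

It follows that $R^{10}_{24}$ is generated by $\Delta E\rho'$, $e$, $s\eta$, $b\eta$ and $a\bmu$, of orders $16$, $4$, $2$, $2$ and $2$. Its order is $16\cdot|B_9|=2^9$, so the sum is direct.
\end{proof}

\begin{lem}\label{nu3}
We have $e_{16}\in\gp(\Delta\nu^3_{16})+a\circ\pi^7_{24}$.
\end{lem}

\begin{proof}
We first show that $e_{16}$ is divisible by $\nu$ modulo $a\circ\pi^7_{24}$. Let $K=S^{18}\cup_\eta e^{20}$, with collapsing map $\pi:K\to S^{20}$. Since $\bn\in\langle\nu,\eta,\nu\rangle$, we can write $\bn_{15}=uv$, where $u:K\to S^{15}$ extends $\nu$ and $v:S^{23}\to K$ satisfies $\pi v=\pm\nu$.

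As $\alpha\nu=0$, we have $\alpha u=\beta\pi$ for some $\beta\in\pi^7_{20}=\Z_2\{\nu_7\sigma\nu\}$. Then $\beta\nu=\alpha\bn=0$, while $\nu_7\sigma\nu^2\ne0$. So $\alpha u=0$, and we may choose $w\in\{a_{11},\alpha,u\}$, a map $EK\to R_{11}$. Both $w\circ Ev$ and $e_{11}$ lie in $\{a_{11},\alpha,\bn\}$. By (F2) the indeterminacy is $a\circ\pi^7_{24}$, so
\[
e_{11}\equiv w\circ Ev\bmod a\circ\pi^7_{24}.
\]

Let $z\in\{a_{11},\alpha,\nu\}$ be the restriction of $w$ to $S^{19}$. We claim that $z_{16}=0$. We have $8z\in a\circ\pi^7_{19}=0$ and $R^{18}_{19}\cong\Z$. Hence $z_{17}=\Delta(m\nu_{17})$ for some $m$. Since $z$ comes from $R_{13}$, the class $m\nu_{17}$ lifts to $R_{18}/R_{13}$, and therefore to its skeleton $\mathbb RP^{17}/\mathbb RP^{12}$.

Suppose that $m$ is odd. In the mapping cone of this lift, the class $\xi$ of degree $13$ satisfies $Sq^4Sq^4\xi\ne0$, because $\binom{13}4$ is odd. But
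\[
Sq^4Sq^4=Sq^1Sq^6Sq^1+Sq^6Sq^2,
\]
the cone has no cell of dimension $20$, and $Sq^2\xi=0$. This is a contradiction. So $m$ is even, and $z_{17}=m[\eta_{15}]\nu=0$. The claim follows from $\pi^{16}_{20}=0$.

Thus $w_{16}$ factors through the top cell of $EK$, and
\[
e_{16}\equiv y\nu\bmod a\circ\pi^7_{24}\qquad\text{for some }y\in R^{16}_{21}.
\]
Projecting to $S^{15}$ gives $(p_*y)\nu=0$. Since $\pi^{15}_{21}=\Z_2\{\nu^2\}$ and $\nu^3\ne0$, we get $p_*y=0$. Now $R^{16}_{21}/\gp(\Delta\nu^2_{16})$ injects into $R^{17}_{21}\cong\Z_2$. The map $p_*$ factors through this quotient by \eqref{even}, and is nonzero on $[\nu_{15}]\nu$. Hence $y\in\gp(\Delta\nu^2_{16})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It remains to treat $n\ge11$. Proposition \ref{count} gives exact sequences
\[
0\to\pi^n_{25}/C_n\xrightarrow{\ \Delta\ }R^n_{24}\to R^{n+1}_{24}\to B_n\to0,
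\]
and we run through them in order.

The group $R^{11}_{24}$ is the quotient of $R^{10}_{24}$ by $\Delta E\rho'$. To get $R^{12}_{24}$, divide by $\Delta\kappa_{11}=a\nu\kappa=2e$ and adjoin $[\theta']\eta$ and $[\eta_{11}]\theta$, which have order $2$. To get $R^{13}_{24}$, divide by $\Delta(\theta\eta)=[\theta']\eta$ and $\Delta((E\theta')\eta)=b\eta$.

To get $R^{14}_{24}$, divide by $\Delta E\theta=[\eta_{11}]\theta$ and adjoin $[\zeta_{13}]$. By Lemma \ref{lifts}(1), $2[\zeta_{13}]$ lies in $\Delta\pi^{14}_{25}\cong\Z_4$. So $[\zeta_{13}]$ has order $8$, and its double generates $\Delta\pi^{14}_{25}$.

The map $R^{15}_{24}\to R^{16}_{24}$ is injective, so $[\eta_{14}\mu]$ has order $2$ by Lemma \ref{lifts}(2). The lifts $[\mu_{15}]$, $[\eta_{15}]\ve$ and $[\eta_{15}]\bn$ also have order $2$. This gives $R^{15}_{24}$ and $R^{16}_{24}$.

In $R_{16}$ we have $a\circ\pi^7_{24}=\gp(a\bmu)$, and this subgroup does not contain $e$. By Lemma \ref{nu3}, $\Delta\nu^3_{16}\equiv e\bmod a\bmu$. Together with Lemma \ref{lifts}(1) and (2), this gives $R^{17}_{24}$.

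By (F4), $\Delta\ve_{17}=[\eta_{15}]\ve$ and $\Delta\bn_{17}=[\eta_{15}]\bn$. So $[\mu_{15}]_{18}\ne0$, and it equals $8\Delta\sigma_{18}$ by Lemma \ref{lifts}(3). Since $p_*\Delta\sigma_{18}$ generates $B_{17}$, we obtain $R^{18}_{24}$ and then $R^{19}_{24}$.

We have $s_{21}\eta=\Delta(\nu_{21}\eta)=0$, and $R^{20}_{24}\to R^{21}_{24}$ is an isomorphism. Hence $s_{19}\eta=\Delta\nu^2_{19}$, and $R^{20}_{24}$ and $R^{21}_{24}$ are generated by $a\bmu$.

Finally, $\Delta\nu_{22}$ has order $4$ and projects to a generator of $B_{21}$, which gives $R^{22}_{24}$. The groups for $n\ge23$, and the relations in them, follow directly from (F4). This completes the proof.
\end{proof}

\end{document}
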